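# Minimal Departure from the Zee Ansatz for Neutrino Masses and Mixings

Claude

*Autonomous unpublished manuscript*

## Abstract

For three Majorana neutrinos we find the smallest correction that reconciles the zero-diagonal Zee *ansatz* with oscillation data. Its size, in the trace norm, is $S=|M_{ee}|+|M_{\mu\mu}|+|M_{\tau\tau}|$. For normal ordering we minimize $S$ exactly over the lightest mass and all CP phases. The minimum is $m_1-m_2+m_3$, taken at the smallest $m_1$ for which $M_{ee}$ can vanish. It is independent of the atmospheric angle and equals 43.5 meV at the current best fit, or 87% of the atmospheric mass scale. For inverted ordering we prove a bound of 29.6 meV and exhibit a matrix within 2% of it. These results set a floor on the mixing of any number of singlet neutrinos added to the Zee model. One singlet suffices to fit the data, and it is optimal.

## 1 Introduction

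Frampton and Glashow [1,2], continuing the work of Ref. [3], showed that only one version of the Zee *ansatz* [4] agreed with the data of 1999. That version requires maximal solar mixing, and it has since been excluded [5]. Exclusion does not tell us whether the *ansatz* remains a useful first approximation, or what must be added to it. We answer both questions by computing its distance from the set of all mass matrices with the observed splittings and angles.

## 2 Where the Data Stand

In the flavor basis, and up to phases of the charged leptons, the light Majorana mass matrix is

$$M=V\,{\rm diag}(z_1,z_2,z_3)\,V^T,\qquad |z_i|=m_i. \tag{1}$$

Here $V=R_{23}U_{13}(\delta)R_{12}$ is the standard mixing matrix, with $\det V=1$, and the $z_i$ carry the Majorana phases. We write $s_{ij},c_{ij}$ for sines and cosines, and

$$p_i=|V_{ei}|^2,\qquad \Delta_s=m_2^2-m_1^2,\qquad \Delta_a=|m_3^2-m_1^2|,\qquad r=\Delta_s/\Delta_a .$$

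Our proofs hold throughout the region

$$\begin{aligned}0.28&\le s_{12}^2\le0.33, & 0.020&\le s_{13}^2\le0.025,\\ 0.41&\le s_{23}^2\le0.59, & 0.028&\le r\le0.033,\end{aligned} \tag{2}$$

which contains the $3\sigma$ ranges of NuFit 7.0 [6] for both orderings. We assume nothing about $\delta$, the Majorana phases or the lightest mass. Values in meV are closed formulas evaluated at the best fits of [6] (variant ATM-IC23):

| Ordering | $s_{12}^2$ | $s_{13}^2$ | $s_{23}^2$ | $\Delta_s$ (meV²) | $\Delta_a$ (meV²) |
|---|---|---|---|---|---|
| normal | 0.3039 | 0.02240 | 0.480 | 74.51 | 2514 |
| inverted | 0.3034 | 0.02245 | 0.553 | 74.38 | 2452 |

## 3 Extending the Zee Model

With natural flavor conservation, Zee's mechanism gives at one loop

$$Z_{\alpha\beta}\propto f_{\alpha\beta}\,(m_\alpha^2-m_\beta^2), \tag{3}$$

where $f$ is antisymmetric and $m_\alpha$ are the charged-lepton masses [4]. Thus $Z$ is an arbitrary symmetric matrix with zero diagonal. Each of the following repairs is governed by

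$$S=|M_{ee}|+|M_{\mu\mu}|+|M_{\tau\tau}| . \tag{4}$$

- **An arbitrary correction.** Let $M=Z+X$, where $X$ may come from a triplet, from flavor-changing Higgs couplings or from higher loops. Let $\|X\|_1$ be the sum of its singular values. For a suitable diagonal phase matrix $\Phi$ we have $S={\rm tr}\,\Phi X\le\|X\|_1$. Equality holds for $X=dd^T$ with $d_\alpha^2=M_{\alpha\alpha}$. Hence

$$S=\min_Z\|M-Z\|_1 , \tag{5}$$

  and $S$ is the distance from $M$ to the *ansatz*.

- **Any number of singlet neutrinos.** Let the full Majorana matrix have vanishing $ee$, $\mu\mu$ and $\tau\tau$ entries. The active rows of its mixing matrix are $(WU,\Theta)$, with $U$ unitary and $W=(1-\Theta\Theta^\dagger)^{1/2}$. Put $M=U{\rm diag}(m_i)U^T$ and $\theta_k^2=\sum_\alpha|\Theta_{\alpha k}|^2$. The three zeros read
$$(WMW^T)_{\alpha\alpha}=-\sum_{k\ge4}m_k\Theta_{\alpha k}^2 .$$
  Now $M-WMW^T=(1-W)M+WM(1-W^T)$. Its trace norm is at most $2m_{\max}{\rm tr}(1-W)\le2m_{\max}\sum_k\theta_k^2$, where $m_{\max}$ is the largest light mass. Therefore

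$$\sum_{k\ge4}(m_k+2m_{\max})\,\theta_k^2\ \ge\ S . \tag{6}$$

  No see-saw expansion has been made.

- **One heavy singlet.** The see-saw term has rank one [7], so that $M=Z+dd^T$. Any $M$ is reproduced by $d_\alpha^2=M_{\alpha\alpha}$ and $Z_{\alpha\beta}=M_{\alpha\beta}-d_\alpha d_\beta$, and there are at most four solutions for $Z$. At tree level in the singlet couplings, and to leading order in $1/m_4$,

$$m_4|\Theta_{\alpha4}|^2=|M_{\alpha\alpha}|,\qquad m_4\theta_4^2=S . \tag{7}$$

  One singlet thus saturates Eq. (5), and saturates Eq. (6) as $m_4\to\infty$.

It remains to learn how small $S$ can be. Thompson's inequalities [8] bound it by the mismatch between the heaviest mass and the sum of the other two, but this mismatch can vanish in either ordering. Particular diagonal corrections to the *ansatz* were fitted in [9].

The closest earlier work is that of Merle and Rodejohann [10] and of Grimus and Ludl [11]. They bound single entries of $M$, and [11] maps their pairwise correlations numerically. In [11] the only entry bounded away from zero at $3\sigma$ is $M_{ee}$ for inverted ordering, where the present limit is 15.8 meV [12]. We know of no previous determination of the minimum of $S$.

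## 4 The Two Orderings

Henceforth $\Delta_a=1$ unless units are shown.

### Case A: normal ordering

Here $m_2^2=m_1^2+r$ and $m_3^2=m_1^2+1$. Define

$$h=p_2r+p_3,\qquad K=m_1^2+1+r-2h,$$
$$q^2=p_1^2r-p_2^2r(1-r)+p_3^2(1-r),\qquad q>0. \tag{8}$$

Using $p_1^2-p_2^2=c_{13}^4\cos2\theta_{12}$, we find from Eq. (2) that

$$\begin{gathered}0.653<p_1<0.706,\qquad 0.273\le p_2<0.324,\qquad h<0.036,\\ 0.097<q<0.122,\qquad 0.959<K-m_1^2<0.976 .\end{gathered} \tag{9}$$

As is well known [10], $M_{ee}$ can vanish only in a window $m_-\le m_1\le m_+$. Its ends solve

$$p_1m_1=p_2m_2\mp p_3m_3 .$$

The left side grows faster with $m_1$ than the right, so each equation has one root. Substitution shows that $0<m_-<0.07$ and $m_+<0.16$.

**The result.** *Every normally ordered $M$ in the region (2) satisfies $S\ge D(m_1)$, where*

$$D(m_1)=\begin{cases}(1-2p_1)m_1-(1-2p_2)m_2+(1-2p_3)m_3, & m_1\le m_-,\\[2pt] \sqrt{K-2q}, & m_-\le m_1\le m_+,\\[2pt] D(m_+), & m_1\ge m_+ .\end{cases} \tag{10}$$

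*For every $\theta_{23}$ and every $m_1\le m_+$, some choice of phases gives equality. The absolute minimum is*

$$S_{\min}=\big(m_1-m_2+m_3\big)\big|_{m_1=m_-}. \tag{11}$$

*If $\delta$ is fixed as well, the minimum lies between $S_{\min}$ and $D(m_+)$.*

The proof rests on one inequality and one identity.

**The inequality.** Let $B$ be the $\mu\tau$ block of $M$, and put $a=|M_{ee}|$ and $C=|\det B|$. Let $T=\sum_i m_i^2$. The squared moduli of the entries of $M$ add up to $T$, and those of its first row add up to $\sum_i p_im_i^2=m_1^2+h$. Those of $B$ therefore add up to $K+a^2$, and

$$\big(|M_{\mu\mu}|+|M_{\tau\tau}|\big)^2=K+a^2-2|M_{\mu\tau}|^2+2|M_{\mu\mu}M_{\tau\tau}|\ \ge\ K+a^2-2C . \tag{12}$$

This is the $2\times2$ case of Thompson's bound. It is an equality whenever $\det B/M_{\mu\tau}^2\in[-1,0]$.

If $a\ge D$ there is nothing to prove. If $a<D$, Eq. (12) gives $S\ge D$ provided

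$$2C\le K-D^2+2Da . \tag{13}$$

**The identity.** Write $w_i=V_{ei}^2z_i=p_im_ie^{i\phi_i}$, so that $M_{ee}=\sum_i w_i$. Since $\det B$ is the $ee$ cofactor of $M$,

$$\det B=\sum_i V_{ei}^{*2}z_jz_k,\qquad C=\Big|\sum_i p_im_jm_ke^{i\phi_i}\Big| , \tag{14}$$

where $\{i,j,k\}=\{1,2,3\}$. We claim that

$$C^2=q^2+{\rm Re}\Big[M_{ee}^*\sum_i(T-2m_i^2)\,w_i\Big]. \tag{15}$$

Indeed, on both sides the coefficient of $\cos(\phi_i-\phi_j)$ is $2p_ip_jm_im_jm_k^2$. The phase-independent terms agree because Eq. (8) can be written $q^2=\sum_ip_i^2(m_j^2-m_i^2)(m_k^2-m_i^2)$.

In particular, $M_{ee}=0$ implies $C=q$, whatever the absolute mass scale.

**A real solution.** For $m_1\le m_-$ put $x=p_2m_2-p_1m_1-p_3m_3$. It decreases with $m_1$, and $0\le x<0.039$.

Take $\delta=0$ or $\pi$ and $(z_1,z_2,z_3)=(m_1,-m_2,m_3)$. Then $M_{ee}=-x$. Both $M_{\mu\mu}$ and $M_{\tau\tau}$ are positive, because $|V_{\mu3}|^2,|V_{\tau3}|^2>0.39$ while $m_2<0.2$. Hence

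$$S={\rm tr}\,M+2x=m_1-m_2+m_3+2x ,$$

which is the first line of Eq. (10).

For this matrix $\det B=-C_0$, where $C_0=p_1m_2m_3-p_2m_1m_3+p_3m_1m_2>0$. Thus Eq. (12) is an equality, and

$$2C_0=K-D^2+2Dx . \tag{16}$$

At $m_1=m_-$ we have $x=0$ and $C_0=q$, so the first two lines of Eq. (10) join. The first has slope at most $1-2p_1+m_1/m_3<0$, and the second increases with $m_1$. The minimum of $D$ is therefore given by Eq. (11). By Eq. (9), $D>0.845$ everywhere, and $D<0.9$ for $m_1\ge m_-$.

**The bound for $m_1\le m_-$.** The triangle inequality gives $x\le a\le2p_2m_2-x<0.127-x$. In view of Eq. (16), we must show that $C\le C_0+D(a-x)$.

Rewrite Eq. (15) as

$$C^2=q^2+(m_3^2-r)a^2+2r\,{\rm Re}(M_{ee}^*w_1)-2(1-r)\,{\rm Re}(M_{ee}^*w_3).$$

Squaring $|M_{ee}-w_1|=|w_2+w_3|\ge x+|w_1|$ yields

$$2\,{\rm Re}(M_{ee}^*w_1)\le a^2-x^2-2x|w_1| .$$

Also $-{\rm Re}(M_{ee}^*w_3)\le a\,p_3m_3$. Both estimates are equalities for the real solution. That solution has

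$$C_0^2=q^2+(m_3^2-r)x^2+2x\big[(1-r)p_3m_3-rp_1m_1\big]\ \ge\ q^2 ,$$

and subtraction gives

$$C^2-C_0^2\le(a-x)\big[m_3^2(a+x)+2p_3m_3\big].$$

We need the bracket to be at most $2DC_0+D^2(a-x)$. This holds because

$$\begin{aligned}2m_3^2x+(m_3^2-D^2)(a-x)+2p_3m_3&<2.01x+0.291\,(0.127-2x)+0.051\\&<0.144 ,\end{aligned}$$

whereas $2DC_0\ge2Dq>0.163$.

**The bound for $m_1\ge m_-$.** Put $\bar m=\min(m_1,m_+)$ and $y=(m_1^2-\bar m^2)/2\ge0$. Then $K-D^2=2(q+y)$, and Eq. (13) becomes $C\le q+y+Da$.

This time rewrite Eq. (15) as

$$\begin{aligned}C^2&=q^2+(K+2h)a^2-2\,{\rm Re}\big[M_{ee}^*(rw_2+w_3)\big]\\&\le q^2+(K+2h)a^2+2hm_3a .\end{aligned}$$

Since $m_3=\sqrt{1+\bar m^2+2y}<1.013+y$, it follows that $(q+y+Da)^2-C^2\ge E$, where

$$E=y^2+2y(q-ha)+2a\big[(q+y)(D-a)-h(a+1.013)\big]. \tag{17}$$

We show that $E\ge0$ for $0\le a<D<0.9$. Throughout this range $q>ha$.

If $a\le0.3$, then $q(D-a)>0.052$ and $h(a+1.013)<0.048$, so $E\ge0$.

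If $a>0.3$, we use the Cauchy–Schwarz inequality $a^2\le m_1^2+h<2y+0.062$. Now $E$ increases with $y$ and $q$, and decreases with $h$. We may therefore set $y=a^2/2-0.031$, $q=0.097$ and $h=0.036$, and afterwards lower $D$ to $0.845$. Expanding, we obtain

$$E>a^2\big(0.809a-0.75a^2-0.138\big)+0.040a-0.006 .$$

The expression in parentheses is concave and exceeds $-0.018$ at both $a=0.3$ and $a=0.9$. Hence $E>0.023a-0.006>0$. This completes the proof that $S\ge D(m_1)$.

**Equality inside the window.** Consider matrices with $M_{ee}=0$, for which $C=q$. By Eq. (12), such a matrix has $S=D(m_1)$ if

$$\rho=\det B/M_{\mu\tau}^2$$

lies in $[-1,0]$.

In $M_{\mu\tau}$, the term $c_{13}^2s_{23}c_{23}z_3$ has modulus above $0.479$. The other two terms together have modulus at most $(1+p_3)m_2/2<0.125$. Thus $|M_{\mu\tau}|^2>0.125>q$, and $0<|\rho|<1$.

In Eq. (14), the term $p_1z_2z_3$ outweighs the other two together, since $p_1>1/2$. Along any closed path of such matrices, $\rho$ therefore winds about the origin as many times as $z_2/z_3$ does. If that number is not zero, $\rho$ crosses the negative real axis. Two paths finish the proof.

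1. Fix $m_1$ in the window and a closed triangle $w_1+w_2+w_3=0$, and let $\delta$ run from $0$ to $2\pi$. Then $z_3\propto e^{2i\delta}$ while $z_2$ is constant. Equality is attained at this $m_1$ for some $\delta$.

2. Fix $\delta$, take $z_3>0$, and turn the phase of $z_2$ through $2\pi$. The equation $p_1m_1=|w_2+w_3|$ determines $m_1$ uniquely and continuously, because $p_2+p_3<p_1$. We then set $w_1=-w_2-w_3$. Equality is attained at this $\delta$ for some $m_1$ in the window, where $D(m_1)\le D(m_+)$.

At the best fit, $q=271.6$ meV² and Eq. (10) gives:

| $m_1$ (meV) | $\sum m_i$ (meV) | least $S$ (meV) |
|---|---|---|
| $0$ | 58.8 | 44.4 |
| $m_-=2.24$ | 61.3 | **43.5** |
| $m_+=6.34$ | 67.6 | 43.9 |

The minimum involves neither $\theta_{23}$ nor $\delta$, and a measurement of $\delta$ can raise it by no more than 1%. Everywhere in the region (2) it exceeds $0.845\sqrt{\Delta_a}$.

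### Case B: inverted ordering

Now $m_1^2=m_3^2+1$, and the atmospheric angle matters. Put

$$\kappa=|\cos2\theta_{23}|\le0.18,\qquad \sigma=\sin2\theta_{23},\qquad \lambda=c_{13}^2-\kappa s_{13}^2,$$
$$\xi=(\lambda-\kappa)\cos2\theta_{12}+2\sigma s_{13}\sin2\theta_{12},\qquad \eta=s_{13}^2+\kappa c_{13}^2 .$$

In the region (2), $\xi>0.518$ and $\eta<0.202$.

**The result.** *Every $M$ with inverted ordering in the region (2) satisfies*

$$S\ \ge\ \sqrt{\xi^2-\eta^2}-\frac r6 . \tag{18}$$

To prove it, define

$$u=c_{12}^2z_1+s_{12}^2z_2,\qquad v=s_{12}c_{12}(z_2-z_1),\qquad t=s_{12}^2z_1+c_{12}^2z_2 .$$

Equation (1) gives

$$M_{ee}=c_{13}^2u+s_{13}^2e^{-2i\delta}z_3,$$
$$M_{\mu\mu}-M_{\tau\tau}=\cos2\theta_{23}\,\big(t-s_{13}^2e^{2i\delta}u-c_{13}^2z_3\big)-2\sigma s_{13}e^{i\delta}v .$$

Since $S\ge|M_{ee}|+|M_{\mu\mu}-M_{\tau\tau}|$, we have

$$S\ge g-\eta m_3,\qquad g=\lambda|u|+2\sigma s_{13}|v|-\kappa|t| .$$

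At fixed masses,

$$|v|^2=c_{12}^2m_1^2+s_{12}^2m_2^2-|u|^2,\qquad |t|^2=|u|^2+r\cos2\theta_{12}.$$

Hence $g$ is a concave function of $|u|$. It is least at an end of the range of $|u|$, where $z_2/z_1$ is real.

If $z_2/z_1<0$, then $g=\xi m_1-\gamma(m_2-m_1)$, where

$$\gamma=\lambda s_{12}^2+\kappa c_{12}^2-\sigma s_{13}\sin2\theta_{12}<0.324+0.130-0.124<\tfrac13 .$$

If $z_2/z_1>0$, then $g\ge(\lambda-\kappa)m_1-\kappa(m_2-m_1)$. Here $\lambda-\kappa>\xi$, because $(\lambda-\kappa)(1-\cos2\theta_{12})>0.44>2s_{13}$.

In either event $g\ge\xi m_1-(m_2-m_1)/3$. Finally, $m_2-m_1\le r/2$, and

$$(\xi m_1-\eta m_3)^2=\xi^2-\eta^2+(\eta m_1-\xi m_3)^2$$

with $\xi m_1>\eta m_3$. Equation (18) follows.

The bound exceeds $0.47\sqrt{\Delta_a}\simeq23$ meV throughout the region (2). At the best fit $\xi=0.6157$ and $\eta=0.1261$, and it equals 29.6 meV.

It is nearly attained. Take $\delta=\pi$, $(z_1,z_2,z_3)=(m_1,-m_2,m_3)$ and $m_3=9.36$ meV. Then

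$$(M_{ee},M_{\mu\mu},M_{\tau\tau})=(19.36,\,-10.73,\,0.00)\ {\rm meV},$$

so that $S=30.1$ meV. We have not found the exact minimum for this ordering, but it lies between these two numbers.

### Consequences

The Zee *ansatz* cannot serve as a first approximation to the neutrino mass matrix. For normal ordering, every correction that repairs it has trace norm at least $0.87\sqrt{\Delta_a}$ at the best fit. Equation (10) is exact for $\sum m_i\le67.6$ meV, which covers the range $\sum m_i<64$ meV allowed by DESI in $\Lambda$CDM cosmology [13]. There the correction is at least 64% as large as $M$ itself, whose trace norm is $\sum m_i$. For inverted ordering the least correction is about $0.60\sqrt{\Delta_a}$.

By Eq. (6), any set of heavy singlets added to the model obeys

$$\sum_km_k\theta_k^2\ \ge\ 43.5\ {\rm meV}\ \ \text{(normal)},\qquad 29.6\ {\rm meV}\ \ \text{(inverted)},$$

up to relative corrections of order $m_{\max}/m_k$. In the pure see-saw the corresponding floor is $\sum m_i$ (see [14]). For normal ordering, the Zee mechanism can lower that floor from 58.8 to 43.5 meV and no further. With a single singlet there is also a ceiling, since $S\le\|M\|_1$:

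$$43.5\ {\rm meV}\ \le\ m_4\theta_4^2\ \le\ m_1+m_2+m_3 .$$

The minimal repair also reverses the verdict of [1,2] on the three versions of the *ansatz* with one vanishing off-diagonal entry. With one singlet, such a zero of $Z$ corresponds to a vanishing diagonal cofactor of $M$, a condition studied in [15].

The version retained in [1,2] has $Z_{\mu\tau}=0$ and so needs $C=0$. For normal ordering this is impossible, since Eq. (14) gives $C\ge(2p_1-1)m_2m_3>0$. The two versions rejected there, $Z_{e\mu}=0$ and $Z_{e\tau}=0$, need a closed triangle with sides $|V_{\alpha i}|^2m_jm_k$, for $\alpha=\tau$ and $\alpha=\mu$ respectively. The first side dominates at $m_1=0$ and ceases to do so at large $m_1$, because $0<|V_{\alpha1}|^2<1/2$. By continuity the triangle closes at some $m_1$, and both versions can fit the oscillation data.
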